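# A short proof of singular and chaotic front motion in multi-component FitzHugh–Nagumo-type systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirilus-Bruckner, van Heijster and Rademacher showed that the speed of a front in an Allen–Cahn equation coupled to $N$ slow linear fields obeys a scalar higher-order ODE. They also showed that this ODE can carry any scalar singularity ($N=1$) or Shil'nikov chaos ($N=3$). We give a short, self-contained proof. In the frame of the front and in the supremum norm, both the existence and the spectral problem are regular perturbations of one fixed operator. The proof also establishes, for every $N$, a spectral condition that the original paper leaves as a hypothesis when $N>3$.

## 1. Introduction

Fix $\tau_j,d_j>0$. In the slow time $s=\varepsilon^2t$, with a dot for $\partial_s$ and a prime for $\partial_x$, the system of [1] is
$$\varepsilon^2\dot U=\varepsilon^2U''+U-U^3-\varepsilon F(V),\qquad \tau_j\dot V_j=d_j^2V_j''-V_j+U\quad(1\le j\le N),\tag{1}$$
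for $x\in\mathbb R$. Write $F(V)=\gamma+\alpha\cdot V+f(V)$, where $f$ is smooth and $f=O(|V|^2)$. The parameter $p$ consists of $\gamma$, $\alpha$ and possibly finitely many coefficients of $f$.

### Previous results

For $N=2$ and affine $F$, front dynamics was reduced to scalar and planar ODEs in [2, 3]. The general theorem is Main Result 1.1 of [1], made exact there in Proposition 4.1 and Theorems 4.3 and 4.5.

The proof in [1] is the only one I know. It uses geometric singular perturbation theory, a factorised Evans function, the singular limit eigenvalue problem (SLEP) method for Jordan chains, a homotopy to count eigenvalues, and normal form transformations. Several steps are adapted from [2, 3, 4]. The Shil'nikov orbit comes from a theorem of Ibáñez and Rodríguez [5], whose proof is completed in [6].

### The theorem

Put $\kappa=\sqrt2/3$, $\sigma_j=\sqrt{1+\tau_j\lambda}$ and $v_j(c)=c\tau_j/\sqrt{4d_j^2+c^2\tau_j^2}$. Define
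$$\Gamma_0(c)=F(v(c))-\kappa c,\qquad D_0(\lambda)=\sum_{j=1}^N\frac{\alpha_j\tau_j}{d_j\sigma_j(1+\sigma_j)}-\kappa .$$
Here $\Gamma_0$ is the existence function of [1], and $-\lambda D_0/\kappa$ is its Evans function. Call $\alpha^*$ an *organising centre of order* $n\ge1$ if, at $\alpha=\alpha^*$, the function $D_0$ has a zero of order $n$ at $0$ and no other zero with $\operatorname{Re}\lambda\ge0$.

A *Shil'nikov orbit* is an orbit homoclinic to an equilibrium with eigenvalues $\mu_1$ and $-\mu_2\pm i\Omega$, where $0<\mu_2<\mu_1$ and $\Omega\neq0$. Every neighbourhood of it contains suspended horseshoes [8]. A parameter *unfolds it transversally* if the signed distance between the unstable branch and the stable manifold, measured on a cross-section, has a simple zero.

**Theorem.** *Let $1\le n\le N$, and let $\tau_1,\dots,\tau_n$ be distinct. Then*
$$\alpha_j^*=\frac{2\kappa d_j}{\tau_j}\prod_{i\le n,\ i\ne j}\frac{\tau_i}{\tau_i-\tau_j}\quad(j\le n),\qquad\alpha^*_j=0\quad(j>n)\tag{2}$$
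*is an organising centre of order $n$. Moreover, the following hold.*

**(R) Reduction.** *Fix $f$ and any organising centre $\alpha^*$ of order $n$. For all small $\varepsilon>0$ there is a parameter $p^\varepsilon$, with $(\gamma,\alpha)=(0,\alpha^*)+O(\varepsilon)$, at which (1) has a stationary front $Z_*$. For $p$ near $p^\varepsilon$, there is an exponentially attracting $(n+1)$-dimensional centre manifold near the translates of $Z_*$. The solutions on it equal $Z_*(x-a(s))$ plus a small remainder, and are governed by*
$$\dot a=c_1,\qquad \dot c_i=c_{i+1}\quad(i<n),\qquad \dot c_n=G(c_1,\dots,c_n;p).\tag{3}$$
*The function $G$ has any prescribed finite smoothness, and $G(0)=0$, $\nabla G(0)=0$ at $p^\varepsilon$. Furthermore,*
$$G(c,0,\dots,0;p)=H(c;p)\,\Gamma_\varepsilon(c;p),\qquad H>0,\tag{4}$$
*where $\Gamma_\varepsilon=\Gamma_0+O(\varepsilon)$, together with any fixed number of derivatives.*

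**(a) Singularities.** *Let $F=\sum_{i=0}^Mp_iV_1^i+\tilde f(V_1)$, where $M\ge1$ and $\tilde f=O(V_1^{M+1})$ is fixed. Let $g=g_2c^2+\dots+g_Mc^M$ be any real polynomial. For all small $\varepsilon$ there is $p^\varepsilon$ at which (R) holds with $n=1$, and the map*
$$(p_0,\dots,p_M)\longmapsto\text{Taylor polynomial of degree $M$ of }G(\cdot\,;p)$$
*is a diffeomorphism from a neighbourhood of $p^\varepsilon$ onto a neighbourhood of $g$ among all polynomials of degree at most $M$. Thus every scalar singularity of finite order is generated and unfolded.*

**(b) Chaos.** *Let $n=3$ and*
$$\sum_{i,j}\partial_i\partial_jf(0)\frac{\tau_i\tau_j}{d_id_j}\ne0.\tag{5}$$
*For all small $\varepsilon$ there are parameters arbitrarily close to $p^\varepsilon$ at which the equation for $(c_1,c_2,c_3)$ has a transversally unfolded Shil'nikov orbit. It suffices to vary $\gamma$ and two of $\alpha_1,\alpha_2,\alpha_3$.*

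This compares with the exact statements in [1] as follows.

- Theorem 4.5 there takes the Hessian of $f$ at $0$ to be diagonal. Then (5) is its hypothesis.
- In (a), [1] proves the correspondence near $g=0$ and excludes one value of $\tau_1$. We need neither restriction.
- For $n=1$, (4) makes the speed equation a time change of $\dot c=\Gamma_\varepsilon(c)$. On a bounded interval containing the roots of $\Gamma_0$, the latter is topologically equivalent to $\dot c=\Gamma_0(c)$ if those roots are simple and $\varepsilon$ is small. This is the sense in which we obtain the last assertion of Theorem 4.3 there.
- As in [1], the bound on $\varepsilon$ depends on the fixed data, and the centre manifold is constructed for each fixed $\varepsilon$.

### What is new

1. One contraction and one Neumann series replace geometric singular perturbation theory, the Evans function construction and the SLEP method (§§2–3).
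2. Every eigenfunction changes the speed of the front. This gives the Jordan block and the form (3) without generalised or adjoint eigenfunctions (§5).
3. One formula replaces the eigenvalue count (§4). It proves Condition 3.6 of [1] for all $N$.
4. The Shil'nikov orbit is constructed directly (Appendix). We obtain a transverse intersection of two-dimensional invariant manifolds where [5] obtains a topologically transverse one.

No result of [1]–[6] is used. Beyond textbook analysis and Shil'nikov's horseshoe theorem, we need only the centre manifold theorem, stated in §5.

Several ideas are borrowed. Lyapunov–Schmidt reduction for transition layers goes back at least to [9], and the moving frame is the freezing method [10]. Using an output and its derivatives as coordinates is standard in control theory. Reading the coefficients of $G$ from existence and stability information is the strategy of [1, 3].

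## 2. Fronts

Let $X$ be the space of continuous functions on $\mathbb R$ with finite limits at $\pm\infty$, with the supremum norm. Let $X^i$ consist of the functions with $i$ derivatives in $X$. In §§2–4, constants in $O(\cdot)$ are independent of $\varepsilon$ and locally uniform in $(c,p)$.

**The fast operator.** Put
$$q=\tanh\frac{x}{\sqrt2\,\varepsilon},\qquad\varphi=\varepsilon q',\qquad L=\varepsilon^2\partial_x^2+1-3q^2,\qquad\langle u\rangle=\frac12\int uq'\,dx .$$
Then
$$\langle1\rangle=1,\quad\langle q\rangle=0,\quad\langle\varphi\rangle=\kappa,\quad\langle Lu\rangle=0,\quad\langle u\rangle=u(0)+O(\varepsilon\|u'\|).$$

Rescaling $x$ is an isometry of $X$. It turns $L$ into the classical operator $\partial_x^2-2+3\operatorname{sech}^2(x/\sqrt2)$, whose spectrum is $(-\infty,-2]\cup\{-3/2,0\}$. The eigenvalue $0$ of $L$ is simple, with eigenfunction $\varphi$.

Hence $L-\zeta$ is invertible on $\{\langle u\rangle=0\}$ for $\operatorname{Re}\zeta\ge-1$. Set $R_\zeta h=(L-\zeta)^{-1}(h-\langle h\rangle)$. The operators $R_\zeta$ and $\varepsilon\partial_xR_0$ are bounded on $X$, uniformly in $\varepsilon$ and $\zeta$. Also $R_\zeta1=0$, and
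$$(L-\zeta)w=h,\ \ \langle w\rangle=0\quad\Longleftrightarrow\quad w=R_\zeta h,\ \ \langle h\rangle=0.\tag{6}$$

**The slow operators.** The operator $K_j(c,\lambda)=(1+\tau_j\lambda-c\tau_j\partial_x-d_j^2\partial_x^2)^{-1}$ is convolution with
$$\rho^{-1}\exp\Big(-\frac{c\tau_jx+\rho|x|}{2d_j^2}\Big),\qquad\rho=\sqrt{c^2\tau_j^2+4d_j^2\sigma_j^2}.\tag{7}$$
Fix $0<\eta\le1/(2\max\tau_j)$. We use two cases: $\lambda=0$ with $c$ bounded, and $c=0$ with $\operatorname{Re}\lambda\ge-\eta$. In both, the kernel and its derivative have bounded $L^1$ norms. So $K_j:X\to X^1$ is uniformly bounded.

**Lemma 1.** *For small $\varepsilon$ there are a profile $Z=(U,V)\in(X^2)^{N+1}$ and a number $\Gamma_\varepsilon$, both smooth in $(c,p)$, such that $Z(x-cs)$ solves (1) exactly when $\Gamma_\varepsilon=0$. They satisfy $\langle U\rangle=0$, $\partial_\gamma\Gamma_\varepsilon=1$ and*
$$\|U-q\|+\|\varepsilon U'-\varphi\|+\|V_j-K_j(c,0)\operatorname{sgn}\|_{X^1}+|\Gamma_\varepsilon-\Gamma_0|=O(\varepsilon).$$
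*The same estimates hold for any fixed number of derivatives in $(c,p)$.*

*Proof.* Put $U=q+\varepsilon w$ with $\langle w\rangle=0$, and put $V_j=K_j(c,0)U$. The remaining travelling wave equation is
$$Lw=h(w):=F(V)-c\varphi+\varepsilon\,(3qw^2+\varepsilon w^3-c\,\varepsilon w').\tag{8}$$
By (6), it is equivalent to $w=R_0h(w)$ together with $\Gamma_\varepsilon:=\langle h(w)\rangle=0$.

Use the norm $\|w\|+\|\varepsilon w'\|$. We have $h(0)=O(1)$, and $w$ enters $h$ only with a factor $\varepsilon$. So $R_0h$ is a contraction of a large fixed ball. Its derivatives of each order in $(w,c,p)$ are bounded uniformly in $\varepsilon$. The fixed point is therefore smooth in $(c,p)$, with uniformly bounded derivatives. It does not depend on $\gamma$, since $R_01=0$.

The kernel (7) and its $x$-derivative are bounded and integrable, as are their $c$-derivatives. Since $\|q-\operatorname{sgn}\|_{L^1}=O(\varepsilon)$, the estimate for $V_j$ follows. Integrating (7) gives $(K_j(c,0)\operatorname{sgn})(0)=v_j(c)$. Hence $\langle h(w)\rangle=F(v(c))-\kappa c+O(\varepsilon)$. ∎

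In particular, for each $\alpha$ there is one value $\gamma=\gamma_\varepsilon(\alpha)=O(\varepsilon)$ with $\Gamma_\varepsilon(0)=0$. It gives a stationary front $Z_*=(U_*,V_*)$.

## 3. The spectrum in the frame of the front

Write (1) as $\dot Z=\mathcal G(Z;p)$, and let $\mathcal X^i=\{(U,V)\in(X^i)^{N+1}:\langle U\rangle=0\}$. Since $\langle U_*'\rangle\neq0$, the implicit function theorem writes each function near a translate of $Z_*$ uniquely as $Z(x-a)$, with $Z$ near $Z_*$ and $\langle U\rangle=0$. Equation (1) becomes
$$\dot Z=\mathcal A(Z;p):=\mathcal G(Z;p)+\mathcal C(Z;p)Z',\qquad\dot a=\mathcal C(Z;p):=-\frac{\langle\mathcal G_U(Z;p)\rangle}{\langle U'\rangle},\tag{9}$$
where $\mathcal G_U$ is the first component of $\mathcal G$. Integration by parts shows that $\mathcal C$ is smooth near $Z_*$ in the supremum norm.

Let $\mathcal L$, $\ell$ and $A$ be the $Z$-derivatives of $\mathcal G$, $\mathcal C$ and $\mathcal A$ at $Z_*$. Thus
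$$AW=\mathcal LW+(\ell W)Z_*',\qquad \ell W=-\langle(\mathcal LW)_U\rangle/\langle U_*'\rangle.$$
We regard $A$ as an operator in $\mathcal X^0$ with domain $\mathcal X^2$.

**Lemma 2.** *Let $\alpha$ range over a compact set not containing $0$, and let $\varepsilon$ be small. There is a function $D_\varepsilon(\lambda;\alpha)$, analytic for $\operatorname{Re}\lambda>-\eta$, real for real $\lambda$ and smooth in $\alpha$, such that $D_\varepsilon-D_0$ and its $\alpha$-derivative are $O(\varepsilon)$ uniformly in $\lambda$. In this half-plane:*

1. *The spectrum of $A$ consists of the zeros of $D_\varepsilon$. A zero of order $m$ is an eigenvalue of algebraic multiplicity $m$.*
2. *Each eigenspace is a line on which $\ell\neq0$.*
3. $\ell(\lambda-A)^{-1}\partial_\gamma\mathcal A=-1/D_\varepsilon(\lambda)-\partial_\gamma\mathcal C$.

*Proof.* Treat the speed as an unknown number $c$, and consider
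$$(\lambda-\mathcal L)W-cZ_*'=\xi,\qquad W=(\varepsilon w,W_1,\dots,W_N),\quad\langle w\rangle=0,\tag{10}$$
with $\xi=(\xi_0,\dots,\xi_N)$. If $\xi\in\mathcal X^0$, averaging the first row forces $c=\ell W$. So (10) is then the equation $(\lambda-A)W=\xi$.

With $K_j=K_j(0,\lambda)$, the slow rows give $W_j=K_j(\varepsilon w+c\tau_jV_{*j}'+\tau_j\xi_j)$. Put $F_j=\partial_jF(V_*)$. The first row becomes
$$(L-\varepsilon^2\lambda)w=Bw+cb+r,$$
where
$$B=3(U_*^2-q^2)+\varepsilon\sum F_jK_j,\qquad b=\sum\tau_jF_jK_jV_{*j}'-\varepsilon U_*',\qquad r=\sum\tau_jF_jK_j\xi_j-\varepsilon\xi_0 .$$
Let $R=R_{\varepsilon^2\lambda}$. Since $\|B\|=O(\varepsilon)$, the operator $S=(I-BR)^{-1}=I+O(\varepsilon)$ exists and is analytic in $\lambda$. By (6), problem (10) is equivalent to
$$w=RS(cb+r),\qquad c\,D_\varepsilon(\lambda)+\langle Sr\rangle=0,\qquad\text{where }D_\varepsilon:=\langle Sb\rangle.\tag{11}$$

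Lemma 1 gives $V_*(0)=O(\varepsilon)$ and $V_{*j}'=d_j^{-1}e^{-|x|/d_j}+O(\varepsilon)$. By (7),
$$(K_jV_{*j}')(0)=\frac1{d_j\sigma_j(1+\sigma_j)}+O(\varepsilon).$$
The functions $F_jK_jV_{*j}'$ are uniformly bounded in $X^1$. Hence $D_\varepsilon=\langle b\rangle+O(\varepsilon)=D_0+O(\varepsilon)$. The same estimates apply to the $\alpha$-derivative.

For $\xi=0$, (11) has non-zero solutions exactly when $D_\varepsilon(\lambda)=0$, and they are parametrised by $c=\ell W$. This proves 2.

By (11), the resolvent exists off the zeros of $D_\varepsilon$ and has a pole of order at most $m$ at a zero of order $m$. Choose $j$ with $|\alpha_j|$ maximal, and take $\xi_j=1$ with all other components zero. Then $\langle Sr\rangle=\tau_j\sigma_j^{-2}(\alpha_j+O(\varepsilon))\ne0$, so the pole has order exactly $m$. The order of the pole is the length of the longest Jordan chain. Since the eigenspace is a line, this proves 1.

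Finally, $W=(\lambda-A)^{-1}\partial_\gamma\mathcal A$ solves (10) with $\xi=(-1/\varepsilon,0,\dots,0)$ and $c=\ell W+\partial_\gamma\mathcal C$. Here $r=1$ and $S1=1$, so $c=-1/D_\varepsilon$. This proves 3. ∎

## 4. The organising centre

**Lemma 3.** *Let $\tau_1,\dots,\tau_n$ be distinct. For fixed $\alpha_{n+1},\dots,\alpha_N$, the map from $(\alpha_1,\dots,\alpha_n)$ to $D_0\bmod\lambda^n$ is an affine bijection. The vector (2) is an organising centre of order $n$.*

*Proof.* We have $D_0=\sum_j\frac{\alpha_j\tau_j}{2d_j}\Phi(\tau_j)-\kappa$, where
$$\Phi(\tau)=2\,\frac{1-(1+\tau\lambda)^{-1/2}}{\tau\lambda},\qquad\Phi(0)=1 .$$
As a power series in $\tau\lambda$, $\Phi$ has no zero coefficient. The first claim is therefore the invertibility of a Vandermonde matrix.

At (2), $-D_0/\kappa$ is the error at $\tau=0$ of the Lagrange interpolation of $\Phi$ at $\tau_1,\dots,\tau_n$. In terms of divided differences, it equals $\Phi[0,\tau_1,\dots,\tau_n]\prod_{j\le n}(-\tau_j)$. Put $\psi(z)=z^{-1/2}$ and $z_j=1+\tau_j\lambda$. Since $\Phi(\tau)=-2\psi[1,1+\tau\lambda]$, we get
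$$D_0=2\kappa(-\lambda)^n\,\tau_1\cdots\tau_n\;\psi[1,1,z_1,\dots,z_n].$$

For any nodes $z_0,\dots,z_m$ in the right half-plane, the substitution $y_i=1/z_i$ gives
$$\psi[z_0,\dots,z_m]=\sum_i\frac{\psi(z_i)}{\prod_{j\ne i}(z_i-z_j)}=(-1)^m\,y_0\cdots y_m\;(y^{m-1/2})[y_0,\dots,y_m].$$
Repeated nodes follow by continuity. (This is Euler's transformation for Dirichlet averages [11].) Thus, for $\operatorname{Re}\lambda\ge-\eta$,
$$D_0=-2\kappa\lambda^n\Big(\prod_{j\le n}\tau_jy_j\Big)\;(y^{n+1/2})[1,1,y_1,\dots,y_n].$$
By the Hermite–Genocchi formula, the last factor is a positive constant times an average of $y^{-1/2}$ over the convex hull of the nodes. This hull lies in the right half-plane, where $\operatorname{Re}y^{-1/2}>0$. So $D_0/\lambda^n$ has no zeros. ∎

Now let $\alpha^*$ be any organising centre of order $n$. Since $D_0\to-\kappa$ as $|\lambda|\to\infty$, we may decrease $\eta$ so that $0$ is its only zero with $\operatorname{Re}\lambda\ge-\eta$. Rouché's theorem gives, for small $\varepsilon$:
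$$\text{if }\alpha=\alpha^*+O(\varepsilon),\text{ then }D_\varepsilon\text{ has exactly $n$ zeros with }\operatorname{Re}\lambda>-\eta,\tag{12}$$
counted with multiplicity.

The map $(\alpha_1,\dots,\alpha_n)\mapsto D_\varepsilon\bmod\lambda^n$ is $O(\varepsilon)$-close in $C^1$ to an affine bijection. So it is a local diffeomorphism, and it vanishes at some $\alpha^\varepsilon=\alpha^*+O(\varepsilon)$. Together with $\gamma=\gamma_\varepsilon(\alpha^\varepsilon)$, this defines $p^\varepsilon$.

## 5. Proof of (R)

**Centre manifold theorem** ([7, Chapter 2]). *Let $\mathcal X^2\subset\mathcal X^1\subset\mathcal X^0$ be continuously embedded Banach spaces, and let $A:\mathcal X^2\to\mathcal X^0$ be bounded. Let $\mathcal N:\mathcal X^2\times\mathbb R^m\to\mathcal X^1$ be smooth near $0$, with $\mathcal N(0,0)=0$ and $D_W\mathcal N(0,0)=0$. Assume that:*

- *the spectrum of $A$ in $\operatorname{Re}\lambda>-\eta$ is the eigenvalue $0$, with finite-dimensional generalised kernel $E$;*
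- *for large real $|\omega|$, $(i\omega-A)^{-1}$ is $O(|\omega|^{-1})$ on $\mathcal X^0$ and $O(|\omega|^{-1/2})$ from $\mathcal X^1$ to $\mathcal X^2$.*

*Then $\dot W=AW+\mathcal N(W,p)$ has a locally invariant graph over $E$ in $\mathcal X^2$. It has any prescribed finite smoothness, jointly with small $p$, and is tangent to $E$ at $0$ when $p=0$. It contains all solutions that are small for all $s\in\mathbb R$, and it exponentially attracts those that stay small for $s\ge0$.*

Fix $\varepsilon$ and apply this to (9) at $(Z_*,p^\varepsilon)$. The nonlinear part loses one derivative. The operator $A$ is $\operatorname{diag}(1,d_j^2/\tau_j)\partial_x^2$ plus an operator that is bounded in both the $X$ and the $X^1$ norm. So the resolvent bounds follow from the explicit resolvent kernel of $\partial_x^2$ by a Neumann series. Lemma 2 and (12) give the spectral assumption, with $\dim E=n$. Restoring the position $a$ gives the $(n+1)$-dimensional manifold.

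**Coordinates.** Let $\Pi$ be the spectral projection onto $E$, and use $y=\Pi(Z-Z_*)$ as a coordinate on the manifold. To first order in $y$ and in an increment $\delta\gamma$ of $\gamma$,
$$\dot y=Ay+\delta\gamma\,\Pi\partial_\gamma\mathcal A,\qquad\mathcal C=\ell y+\text{const}\cdot\delta\gamma.\tag{13}$$

Define functions on the manifold by $c_1=\mathcal C$ and $c_{i+1}=\dot c_i$. The $y$-differential of $c_i$ is $\ell A^{i-1}$. Since $A^n=0$ on $E$, the common kernel of $\ell,\ell A,\dots,\ell A^{n-1}$ in $E$ is $A$-invariant. If it were non-zero, it would contain an eigenvector annihilated by $\ell$, contrary to Lemma 2.

So $c_1,\dots,c_n$ are local coordinates, and (3) holds with $G:=\dot c_n$. At $p^\varepsilon$ we have $G(0)=0$, and $\nabla G(0)=0$ because $\ell A^n=0$ on $E$.

**Proof of (4).** The travelling fronts of Lemma 1 are equilibria of (9). Those near $Z_*$ lie on the manifold, with coordinates $(c,0,\dots,0)$. Thus $G(c,0,\dots,0;p)$ vanishes where $\Gamma_\varepsilon$ does. Since $\partial_\gamma\Gamma_\varepsilon=1$, Hadamard's lemma gives the factorisation, with $H=\partial_\gamma G$ at the base point.

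By (13), this derivative is $\ell A^{n-1}\Pi\partial_\gamma\mathcal A$. That is the coefficient of $\lambda^{-n}$ in $\ell(\lambda-A)^{-1}\partial_\gamma\mathcal A$. By Lemma 2,
$$H(0;p^\varepsilon)=-\lim_{\lambda\to0}\lambda^n/D_\varepsilon(\lambda).$$
This is positive, because $D_\varepsilon/\lambda^n$ has no zero on $[0,\infty)$ and is negative for large $\lambda$. This proves (R). ∎

The argument applies at any parameter with $\Gamma_\varepsilon(0)=0$, $D_\varepsilon=O(\lambda^n)$ and $\alpha=\alpha^*+O(\varepsilon)$.

## 6. Proof of (a)

We prescribe the speed law $\dot c=g(c)$ and solve for $F$. Work with polynomials in $c$ modulo $c^{M+1}$. We seek $Z=\sum_{i\le M}Z_ic^i$, with $Z_i\in\mathcal X^2$, such that
$$g(c)\,\partial_cZ=\mathcal G(Z;p)+cZ'\pmod{c^{M+1}}.\tag{14}$$

**Solving (14).** This is the problem of Lemma 1 with two changes. The term $\varepsilon^2g\,\partial_cw$ is added to $h(w)$ in (8), and $K_j(c,0)$ is replaced by
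$$K_j^g=\sum_{i=0}^M\big[\tau_jK_j(0,0)(c\,\partial_x-g\,\partial_c)\big]^iK_j(0,0).$$
This sum inverts $1-d_j^2\partial_x^2-\tau_j(c\partial_x-g\partial_c)$, because the bracket raises the degree in $c$.

The bracket is bounded in the $X^1$ norm and independent of $\varepsilon$. So the contraction and the estimates of Lemma 1 apply to the vector of coefficients of $w$. They reduce (14) to one polynomial equation,
$$F(v^g(c))-\kappa c+O(\varepsilon)=0\pmod{c^{M+1}},\qquad v^g:=(K_1^g\operatorname{sgn})(0)=\frac{\tau_1}{2d_1}c+O(c^2).$$
The error is smooth in $(p,g)$ and is $O(\varepsilon)$ in $C^1$.

Since $v^g$ has a non-zero linear term, $p\mapsto F(v^g)$ is a triangular affine bijection. Hence (14) is solvable at a parameter $p^\varepsilon(g)$ that is smooth in $g$ and has $p_1=2\kappa d_1/\tau_1+O(\varepsilon)=\alpha_1^*+O(\varepsilon)$.

The coefficient $Z_0$ is the stationary front $Z_*$. The first order of (14) reads $\mathcal LZ_1+Z_*'=0$, so $\ell Z_1=1$ and $AZ_1=0$. By (12), this eigenvalue is algebraically simple, and §5 applies with $n=1$.

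**The Taylor polynomial of $G$ is $g$.** Parametrise the centre manifold by the speed, as $Y(c)$. It solves (14) with $G$ in place of $g$, and $G=O(c^2)$.

Suppose that $Y\equiv Z$ and $G\equiv g$ modulo $c^i$, where $1\le i\le M$. This holds for $i=1$. Comparing coefficients of $c^i$ gives
$$\mathcal LW=(G_i-g_i)Z_1,\qquad W=Y_i-Z_i .$$
The right side lies in $\mathcal X^0$, so $\ell W=0$ and $AW=(G_i-g_i)Z_1$. Algebraic simplicity forces $G_i=g_i$. Then $W\in\ker A\cap\ker\ell=\{0\}$, which completes the induction.

**The correspondence.** Let $J(p)$ be the Taylor polynomial of $G(\cdot\,;p)$. The same comparison gives $J(p^\varepsilon(\tilde g))=\tilde g$ for all $\tilde g=O(c^2)$ near $g$. So the range of $DJ$ contains $c^2,\dots,c^M$.

Modulo $c^2$, we have $\Gamma_\varepsilon\equiv0$ at $p^\varepsilon(g)$, so (4) gives $DJ\equiv H\,\partial_p\Gamma_\varepsilon$. Also $\partial_{p_0}\Gamma_\varepsilon=1$ and $\partial_{p_1}\Gamma_\varepsilon\equiv\tau_1c/(2d_1)+O(\varepsilon)$. Thus $DJ$ is onto, and the inverse function theorem proves (a). ∎

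## 7. Proof of (b)

**Step 1: the map $(\gamma,\alpha_1,\alpha_2,\alpha_3)\mapsto(G(0),\nabla G(0))$ is a local diffeomorphism.** By (4), $G(0)$ vanishes on the hypersurface $\gamma=\gamma_\varepsilon(\alpha)$, and $\partial_\gamma G\neq0$. It remains to study $\nabla G(0)$ along this hypersurface.

There, the linearised speed equation has characteristic polynomial
$$\chi=\lambda^3-\sum_{i=1}^3\partial_iG(0)\lambda^{i-1}.$$
That linearisation is the restriction of $A$ to an invariant subspace. By Lemma 2, $D_\varepsilon/\chi$ is analytic near $\lambda=0$. By Cauchy's formula, it is $C^1$ in $\alpha$.

At $\alpha^\varepsilon$ we have $\chi=\lambda^3$. So a variation of $(\alpha_1,\alpha_2,\alpha_3)$ that leaves $\chi$ unchanged to first order also leaves $D_\varepsilon\bmod\lambda^3$ unchanged. By §4, that variation is zero.

**Step 2: the quadratic term.** At $p^\varepsilon$, (4) gives $\Gamma_\varepsilon=O(c^2)$. Hence, by (5),
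$$2\beta:=\partial_1^2G(0)=H\,\partial_c^2\Gamma_\varepsilon(0)=H\Big(\frac14\sum_{i,j}\partial_i\partial_jf(0)\frac{\tau_i\tau_j}{d_id_j}+O(\varepsilon)\Big)\ne0 .$$
Move the origin of $c_1$ to the critical point of $G(\cdot,0,0;p)$. Then
$$G=a_0+a_2c_2+a_3c_3+\beta c_1^2+O\big(c_1^2(|c_1|+|p-p^\varepsilon|)+|c|(|c_2|+|c_3|)\big).$$

At $p^\varepsilon$, the differentials of $a_0,a_2,a_3$ differ from those of $G(0),\partial_2G(0),\partial_3G(0)$ by multiples of the differential of $\partial_1G(0)$. By Step 1 they are independent. Since $\partial_\gamma a_0\ne0$, we can freeze one of the three $\alpha_j$ and use $(a_0,a_2,a_3)$ as parameters.

**Step 3: scaling.** Put
$$\mu=\sqrt{11/19},\qquad k=\tfrac12\mu(1+\mu^2)=0.6006\ldots$$
As in [5, 13], set
$$a_0=-k^2\delta^6/\beta,\qquad a_2=-\delta^2,\qquad a_3=\nu\delta,\qquad c_1(s)=(k\delta^3/\beta)\,u(\delta s).$$
With primes now denoting derivatives in the rescaled time, the speed equation becomes
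$$u'''-\nu u''+u'=k(u^2-1),\tag{15}$$
up to an error that is $O(\delta)$ in $C^2$ on compact sets of $(u,u',u'',\nu)$.

**Proposition 4.** *There are arbitrarily small $\nu$, of either sign, at which (15) has a Shil'nikov orbit that is transversally unfolded by $\nu$.*

This is proved in the Appendix. A simple zero of the splitting distance persists under $C^2$-small perturbations of the family, and so do the eigenvalue inequalities. Thus, for every small $\delta>0$, the speed equation has a Shil'nikov orbit with $a_0\beta<0$ and $a_2<0$, transversally unfolded by $a_3$. As $\delta\to0$, the orbit shrinks to the origin and the parameters tend to $p^\varepsilon$. This proves (b). ∎

## Appendix. Proof of Proposition 4

This appendix replaces the appeal to [5] made in [1]. The strategy, breaking a heteroclinic cycle that contains the explicit orbit of Kuramoto and Tsuzuki [12], is that of [5, 13]. Apart from $\mu$ and $k$, the notation is independent of the preceding sections.

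Put $\omega^2=1+\mu^2$ and $\Omega^2=\omega^2-\mu^2/4$. The equilibria of (15) are $e_\pm=(\pm1,0,0)$. At $\nu=0$, the eigenvalues at $e_+$ are $\mu$ and $-\mu/2\pm i\Omega$, and those at $e_-$ are their negatives. So $e_+$ satisfies Shil'nikov's inequalities for small $\nu$.

### A. An orbit from $e_-$ to $e_+$ at $\nu=0$

For $v=u-1$, equation (15) reads $(\partial_t-\mu)(v''+\mu v'+\omega^2v)=kv^2$. Given a continuous $v$ on $[0,\infty)$ with $|v|\le1$, put
$$m(t)=\frac\mu2\int_0^\infty e^{-\mu r}v(t+r)^2dr\in[0,\tfrac12].$$
Define $\tilde v$ by
$$\tilde v''+\mu\tilde v'+\omega^2\tilde v=-\omega^2m,\qquad\tilde v(0)=-1,\qquad\mu\tilde v'(0)=\omega^2(1-m(0)).$$
A fixed point of $v\mapsto\tilde v$ gives a solution of (15) with $u\ge0$, $u(0)=u''(0)=0$ and $u'(0)\ge\omega^2/(2\mu)>1$.

Let $\vartheta=\arctan(\mu/2\Omega)=\arctan\sqrt{11/109}$. For $m\equiv0$ the solution is
$$v_0(t)=e^{-\mu t/2}\,\frac{\sin(\Omega t-2\vartheta)}{\sin2\vartheta},\qquad\max v_0=\frac{e^{-(\pi/2+\vartheta)\tan\vartheta}}{2\sin\vartheta}=0.909\ldots$$
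It rises from $-1$ to its first zero $t_0=2\vartheta/\Omega$. For $m\equiv\frac12$ the solution is $(v_0-1)/2$.

The fundamental solution $e^{-\mu t/2}\sin(\Omega t)/\Omega$ is non-negative on $[0,h]$, where $h=\pi/\Omega$. Duhamel's formula therefore gives
$$\tfrac12(v_0-1)\le\tilde v\le v_0\ \text{ on }[0,h],\qquad\tilde v(t+h)=-\varrho\,\tilde v(t)-(1+\varrho)\,\bar m(t).\tag{16}$$
Here $\varrho=e^{-\pi\tan\vartheta}<0.37$, and $\bar m(t)$ is a weighted mean of $m$ over $[t,t+h]$.

Let $b=0.915$, so that $\varrho+(1+\varrho)b/2<1$. Consider the closed convex set
$$\mathcal K=\{v\in C[0,\infty):\ |v|\le1,\ \text{ and }|v|\le b\text{ on }[t_0,\infty)\}.$$
For $v\in\mathcal K$, (16) confines $\tilde v$ to

- $[-1,0]$ on $[0,t_0]$;
- $[-\frac12,b]$ on $[t_0,h]$;
- $[-\frac{1+\varrho}2,\varrho]$ on $[h,h+t_0]$.

For $t\ge t_0$, induction then gives $|\tilde v(t+h)|\le\varrho b+(1+\varrho)b^2/2<b$. Thus $\tilde v\in\mathcal K$.

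The map is continuous and compact for locally uniform convergence, so the Schauder–Tychonoff theorem gives a fixed point. By (16), $l=\limsup|v|\le b$ satisfies $l\le\varrho l+(1+\varrho)l^2/2$, so $l=0$. Then $m$, $v'$ and $v''$ also tend to $0$. The odd extension of $u$ connects $e_-$ to $e_+$.

### B. The surfaces $W^u(e_-)$ and $W^s(e_+)$ meet transversally along this orbit

Their tangent planes consist of the solutions of $y'''+y'=2kuy$ that decay at $-\infty$ and at $+\infty$, respectively. The reflection $t\mapsto-t$ exchanges the two planes.

If they coincided, the common plane would be spanned by even and odd solutions. It would then contain either all even solutions or the odd one. So one of the initial vectors $(y,y',y'')(0)=(1,0,0)$ or $(0,1,0)$ would give a solution decaying at $+\infty$.

The quantity $E=yy''-\frac12y'^2+\frac12y^2$ satisfies $E'=2kuy^2\ge0$ for $t\ge0$. A decaying solution therefore has $E\le0$ there. This excludes $(1,0,0)$.

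For $(0,1,0)$, use Duhamel's formula for $\partial_t^3+\partial_t$, whose kernel $1-\cos t$ is non-negative. On $[0,\pi]$ it gives $y\ge\sin t$ and $u\ge\sin t-k(t-\sin t)$. Hence
$$E(\pi)\ge-\frac12+2k\int_0^\pi u\sin^2t\,dt\ge-\frac12+2k\Big(\frac{4(1+k)}3-\frac{k\pi^2}4\Big)>0.28,$$
which excludes this case too.

### C. An orbit from $e_+$ to $e_-$ that breaks at non-zero speed in $\nu$

In this step only, use $\mu t/2$ as time. At $\nu=0$, equation (15) becomes $11u'''+76u'=120(u^2-1)$. Substitution verifies the solution
$$u=\tfrac12(9T-11T^3),\qquad T=\tanh t.$$

Suppose that the separation of the curves $W^u(e_+)$ and $W^s(e_-)$ on a cross-section had zero $\nu$-derivative at $\nu=0$. The $\nu$-derivatives of the two half-orbits would then join up. After multiplication by a constant, they would give a bounded solution of
$$\mathcal My:=11y'''+76y'-240uy=104\,u''.$$
The bounded function $P=y+u'\log\cosh t$ would satisfy
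$$\mathcal MP=Q:=104u''+11(3Tu'''+3T'u''+T''u')+76Tu'.$$

Since $T'=1-T^2$, $Q$ is an odd polynomial in $T$. Its degree is exactly $7$, with leading coefficient $11(990+198+33)$. At $T=1$, the quotients of $u',u'',u'''$ by $1-T^2$ are $-12,24,-48$. As $104\cdot24=33\cdot48+76\cdot12$, the polynomial $Q$ vanishes to second order at $T=\pm1$.

In the variable $T$, the only singular points of $\mathcal M$ are $\pm1$ and $\infty$, and all are regular. At $\pm1$ the exponents are $1$ and a non-real pair with real part $-\frac12$. So near each of $\pm1$, the Frobenius method gives an analytic solution of $\mathcal MP=Q$, and the bounded homogeneous solutions are multiples of the polynomial $u'$.

Thus $P$ is analytic at $\pm1$, and hence entire in $T$. Since $\infty$ is a regular singular point, $P$ is a polynomial. But
$$\mathcal MT^j=11\big(120-j(j+1)(j+2)\big)T^{j+3}+\text{lower terms},$$
and the displayed coefficient vanishes exactly for $j=4$. So $\mathcal MP$ cannot have degree $7$, a contradiction.

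### D. Closing the loop

Near $e_-$, choose coordinates $(z,r)\in\mathbb C\times\mathbb R$, smooth in $\nu$, in which $W^s(e_-)=\{z=0\}$ and $W^u(e_-)=\{r=0\}$. Choose them so that the linear part is diagonal, with entries $\mu/2+i\Omega+O(\nu)$ and $-\mu+O(\nu)$, and so that the orbit of step C arrives with $r>0$.

Fix a small $\rho>0$. By step C, $W^u(e_+)$ meets $\{r=\rho\}$ at $z_0(\nu)$, where $z_0(0)=0$ and $z_0'(0)\ne0$. For small $\nu\neq0$, follow it until $|z|=\rho$. This takes time $O(|\log|\nu||)$. Let $\theta(\nu)$ be the continuously lifted value of $\arg z$ at exit, and let $r(\nu)$ be the exit height. Then $r(\nu)\to0$ as $\nu\to0$.

In the coordinates $\xi=(\log z,\log r)$, the vector field is independent of $\xi$ up to an error which, with its $\xi$-derivative, is $O(|z|+r)$. The $\nu$-derivative of the field is bounded. During the passage, $|z|$ grows and $r$ decays exponentially, so $\int(|z|+r)\,dt=O(\rho)$.

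At entry, $\nu\partial_\nu\xi=(1,0)+o(1)$ as $\nu\to0$. By Gronwall's inequality, $\nu\partial_\nu\xi=(1,0)+O(\rho)+o(1)$ throughout the passage. Accounting for the variation of the exit time, we obtain
$$\nu\theta'(\nu)=-2\Omega/\mu+O(\rho)+o(1),\qquad\nu r'(\nu)=O(r(\nu))=o(1).$$

By step B, $W^s(e_+)$ meets the cylinder $|z|=\rho$ in a smooth graph $\theta=\theta^s(r,\nu)$ near $r=\nu=0$. Put $\Delta(\nu)=\theta(\nu)-\theta^s(r(\nu),\nu)$. Since $2\Omega/\mu>3$, we have $\nu\Delta'(\nu)\le-1$ once $\rho$, and then $|\nu|$, are small.

So $\Delta\to\infty$ as $\nu\to0$ from either side. It crosses $2\pi\mathbb Z$ infinitely often, always with non-zero derivative. Each crossing gives a transversally unfolded orbit homoclinic to $e_+$. ∎
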